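\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,theorem}

\title{Absolutely continuous KMS states have positive deformations, singular ones need not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\im}{{\mathrm i}}
\newcommand{\eu}{{\mathrm e}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}{\par\noindent{\scshape Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We classify the formal KMS functionals of star products on arbitrary Poisson manifolds. For the Kontsevich quantization, we show that every absolutely continuous classical KMS state, and every positive Poisson trace on a unimodular manifold, can be deformed so as to remain positive and KMS. We also construct a classical KMS state which has no such deformation, for any Hermitian star product and any quantization of the dynamics.
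\end{abstract}

\section{Introduction}

Bursztyn and Waldmann \cite{BW} proved that every classical state on a Poisson manifold is the classical limit of a state of any given Hermitian star product. Their quantum corrections take no account of the dynamics. In this paper we ask whether a classical \emph{equilibrium} state is the limit of a quantum \emph{equilibrium} state.

To be specific, let $X$ be a Poisson vector field on a Poisson manifold $(M,\pi)$. A positive Radon measure $\mu$ is in equilibrium at inverse temperature $\beta$ if it satisfies the classical KMS condition
\begin{equation}\label{eq:cKMS}
\mu(\{f,g\})=\beta\,\mu(g\,Xf),\qquad f,g\in C_c^\infty(M).
\end{equation}
Suppose that $\pi$ is quantized by a star product $\star$ \cite{BFFLS}, and $X$ by a derivation $D$ of $\star$. The quantum KMS condition on a functional $\omega=\sum_r\lambda^r\omega_r$ reads
\begin{equation}\label{eq:qKMS}
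\omega(f\star g)=\omega\bigl(g\star\eu^{\im\lambda\beta D}f\bigr).
\end{equation}
For $\beta=0$ both conditions describe traces. The problem is to find a solution of \eqref{eq:qKMS} with $\omega_0=\mu$ and $\omega(\cc f\star f)\ge0$ for all $f$.

Condition \eqref{eq:qKMS} entered deformation quantization in \cite{BFLS}. The symplectic case was settled in \cite{BRW}: on a connected manifold the solutions of either condition are unique up to a factor, and the classical one deforms. On Poisson manifolds there are many classical solutions, and phase transitions occur \cite{We,DW}. The question whether traces can be deformed into positive traces was raised in \cite[Sec.~5]{BBGW}, and the problem of understanding KMS functionals in the Poisson case in \cite[Rem.~4.1]{Wa}. For traces, it is known that invariant volume forms can be quantized \cite{FS}, and Dolgushev \cite{Do2} described all traces without regard to positivity.

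We prove three results. Theorem~\ref{thm:A} describes all solutions of \eqref{eq:qKMS}, for every star product and every derivation. Theorem~\ref{thm:B} produces positive solutions. It covers all absolutely continuous KMS measures on all Poisson manifolds, and all KMS measures if $\pi$ is regular or $\beta X$ is a modular vector field. In these cases no classical phase is lost in quantization. Theorem~\ref{thm:C} shows that the equilibrium version of \cite{BW} is nevertheless false in general, and that no choice of $\star$ and $D$ can repair it.

The first two results rest on the formality theorem for Hochschild chains, applied to $M\times\R$. The device of adding a variable was used by Dolgushev \cite{Do4} to study modular automorphisms. Positivity is then reduced to a statement in first order. The third result comes from a spectral gap. On the minimal nilpotent orbit of $\mathfrak{sl}_3(\R)$, positivity forces the quadratic Casimir element to be at least $\frac32\lambda^2$, while at the origin it forces the value $0$. A related Casimir anomaly obstructs the quantization of certain characters in \cite{Wi}. That result applies to a restricted class of star products, whereas ours applies to all Hermitian ones.

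Section~\ref{sec:def} gives the definitions and states the theorems. Sections~\ref{sec:T} and~\ref{sec:pos} prove the first two. The counterexample is constructed in Section~\ref{sec:ex}, and Section~\ref{sec:proofC} shows that it cannot be quantized.

\section{Basic definitions and the main theorems}
\label{sec:def}

A \textbf{quantization} of $(\pi,X)$ is a pair $(\star,D)$. Here $\star$ is a bidifferential star product on $C^\infty(M)[[\lambda]]$ with unit $1$ and
$$[f,g]:=f\star g-g\star f=\im\lambda\{f,g\}+O(\lambda^2),$$
and $D=X+O(\lambda)$ is a series of differential operators which is a derivation of $\star$. The quantization is \textbf{Hermitian} if $\cc{f\star g}=\cc g\star\cc f$ and $\cc{Df}=D\cc f$, the parameter $\lambda$ being real.

A \textbf{functional} is a series $\omega=\sum_{r\ge0}\lambda^r\omega_r$ of linear maps $C_c^\infty(M)\to\mathbb C$, extended $\lambda$-linearly. No continuity is assumed. Its \textbf{classical limit} is $\omega_0$, and $\supp\omega$ is the complement of the largest open set on which all $\omega_r$ vanish. For Hermitian $\star$, we call $\omega$ \textbf{positive} if each $\omega(\cc f\star f)$ is a real series which is zero or has positive leading coefficient. The first non-zero coefficient of a positive functional is non-negative on all $|f|^2$, and so is a positive Radon measure.

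Fix $\beta\in\R$. A \textbf{KMS measure} is a positive Radon measure satisfying \eqref{eq:cKMS}, and a \textbf{KMS functional} is a functional satisfying \eqref{eq:qKMS}. These conditions do not require $X$ to be complete. By locality they remain valid if only one of $f,g$ has compact support.

\begin{theorem}\label{thm:A}
Let $(\star,D)$ be any quantization of $(\pi,X)$. There are a formal Poisson structure $\pi_\lambda=\pi+O(\lambda)$, a formal vector field $X_\lambda=X+O(\lambda)$ preserving it, and for each $\beta$ a series of differential operators $T=\id+O(\lambda)$, such that $\tau\mapsto\tau\circ T$ is a bijection from the functionals satisfying
\begin{equation}\label{eq:fKMS}
\tau(\{f,g\}_{\pi_\lambda})=\beta\,\tau(g\,X_\lambda f)
\end{equation}
onto the KMS functionals of $(\star,D)$.
\end{theorem}

In Section~\ref{sec:T} we use Kontsevich's formality to attach to each torsion-free connection $\nabla$ a Hermitian quantization, independent of $\beta$, for which $\pi_\lambda=\pi$ and $X_\lambda=X$. We call it the \textbf{Kontsevich quantization} of $(\pi,X)$.

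\begin{theorem}\label{thm:B}
A KMS measure $\mu$ is the classical limit of a positive KMS functional of the Kontsevich quantization in each of the following cases.
\begin{enumerate}
\item[(i)] The measure $\mu$ gives no mass to smooth hypersurfaces. This holds if $\mu$ is absolutely continuous.
\item[(ii)] Some KMS measure at the same $\beta$ has full support. This holds if $\beta X$ represents the modular class, and in particular for every $\beta$ if $\pi$ is unimodular and $X$ is Hamiltonian.
\item[(iii)] The rank of $\pi$ is constant, and $\nabla$ is chosen so that the symplectic leaves are totally geodesic.
\end{enumerate}
\end{theorem}

A connection as in (iii) is obtained by patching the flat connections of foliated charts. Case (ii) with $\beta=0$ says that every positive Poisson trace on a unimodular Poisson manifold, however singular, deforms into a positive trace.

\begin{theorem}\label{thm:C}
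There are a real analytic Poisson manifold $(M,\pi)$ of dimension $9$ and an analytic Poisson vector field $X$ with the following property. For each $\beta>0$ there is a KMS probability measure which is not the classical limit of a positive KMS functional for any Hermitian quantization of $(\pi,X)$.
\end{theorem}

We record some elementary facts. Put $\sigma_s=\eu^{\im\lambda sD}$ and $\sigma=\sigma_\beta$, and let $\omega$ be a KMS functional. Since
$$f\star g-g\star\sigma f=\im\lambda\bigl(\{f,g\}-\beta g\,Xf\bigr)+O(\lambda^2),$$
the first non-zero coefficient of $\omega$ satisfies \eqref{eq:cKMS}. Taking $g=1$ gives $\omega\circ\sigma=\omega$. Expanding $\log\sigma$ in powers of $\sigma-\id$, we get $\omega\circ D=0$ if $\beta\ne0$. In the Hermitian case $\cc{\sigma f}=\sigma^{-1}\cc f$, so $\omega^*(f)=\cc{\omega(\cc f)}$ satisfies
$$\omega^*(f\star g)=\omega^*(\sigma^{-1}g\star f)=\omega^*(g\star\sigma f).$$
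Hence the \textbf{real part} $\frac12(\omega+\omega^*)$ is again a KMS functional.

We also need the formal version of Araki's perturbation of KMS states \cite{Ar}.

\begin{lemma}\label{lem:inner}
Let $H\in C^\infty(M)[[\lambda]]$ and $D'=D+\frac1{\im\lambda}[\,\cdot\,,H]$. There is an element $w=\eu^{-\beta H_0}+O(\lambda)$ such that $\omega\mapsto\omega(\,\cdot\star w)$ is a bijection from the KMS functionals of $D$ onto those of $D'$. It preserves positivity if $(\star,D)$ is Hermitian and $H$ is real.
\end{lemma}

\begin{proof}
Solve $\partial_sw_s=-w_s\star\sigma_sH$, $w_0=1$, order by order, and put $w=w_\beta$. By uniqueness for such differential equations,
$$\eu^{\im\lambda sD'}f=w_s\star\sigma_sf\star w_s^{-1},\qquad w_{s+r}=w_s\star\sigma_sw_r.$$
The first identity gives
$$\omega(f\star g\star w)=\omega(g\star w\star\sigma f)=\omega(g\star\eu^{\im\lambda\beta D'}f\star w),$$
and the same computation with $w^{-1}$ gives the inverse map.

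In the Hermitian case, $\cc{w_s}$ and $w_{-s}^{-1}=\sigma_{-s}w_s$ solve the same equation and hence agree. For $v=w_{\beta/2}$ this yields $w=v\star\sigma\cc v$. Thus $\omega(f\star w)=\omega(\cc v\star f\star v)$, which is positive along with $\omega$.
\end{proof}

\section{Constructing the operator $T$}
\label{sec:T}

We use the following theorem of Kontsevich \cite{Ko}, Shoikhet \cite{Sh} and Dolgushev \cite{Do1,Do2,Do3}.

\begin{theorem}\label{thm:formality}
A torsion-free connection on a manifold $N$ determines an $L_\infty$-quasi-isomorphism $\mathcal K$ from polyvector fields to polydifferential operators, and a quasi-isomorphism $\mathcal S$ of $L_\infty$-modules from Hochschild chains to differential forms. Their leading terms are the Hochschild--Kostant--Rosenberg maps.
\end{theorem}

These maps are obtained by applying the graph formulas of \cite{Ko,Sh} fiberwise, twisting by the Fedosov connection, and contracting with the explicit homotopy of the Fedosov resolution. Three features of this construction are needed.
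\begin{enumerate}
\item[(F1)] The maps are real, and the operators produced by $\mathcal K$ vanish on constants.
\item[(F2)] In a chart, the components of $\mathcal K$ and $\mathcal S$ are polydifferential operators. Their coefficients are polynomials in the Christoffel symbols and their derivatives, and these polynomials do not depend on the chart (cf.\ \cite[Sec.~5]{ACG} and \cite[Sec.~5.2]{Do3}).
\item[(F3)] For a bivector field $\Pi$, exchanging the two arguments of the operator $\mathcal K_r(\Pi,\dots,\Pi)$ multiplies it by $(-1)^r$.
\end{enumerate}
Property (F3) is the symmetry of Kontsevich's weights under reflection of the upper half-plane. It survives globalization because the Fedosov connection and its homotopy commute with reversing the arguments of an operator.

Let $\Pi$ be a formal Poisson structure on $N$. Twisting by the Maurer--Cartan element $\im\lambda\Pi$ gives a star product
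$$F\star G=FG+\tfrac{\im\lambda}2\{F,G\}_\Pi+O(\lambda^2),$$
which is Hermitian for real $\Pi$ by (F1) and (F3). The twist of $\mathcal S$ is a chain map from the Hochschild complex of $\star$ to the Poisson complex. In degrees $0$ and $1$ it consists of series of differential and bidifferential operators $T_\Pi=\id+O(\lambda)$ and $S_\Pi(F,G)=F\,dG+O(\lambda)$ with
\begin{equation}\label{eq:chain}
T_\Pi[F,G]=\im\lambda\,\partial_\Pi S_\Pi(F,G),\qquad\text{where }\ \partial_\Pi(F\,dG)=\{F,G\}_\Pi.
\end{equation}

Now let $\pi_\lambda$ be a formal Poisson structure on $M$, preserved by a formal vector field $X_\lambda$. We take $N=M\times\R$ with the product connection and
$$\Pi=\pi_\lambda+\partial_t\wedge X_\lambda,\qquad\text{so that }\ \{t,f\}_\Pi=X_\lambda f.$$
By (F2), everything is equivariant under the maps $t\mapsto at+b$. Hence all our operators have coefficients independent of $t$, and their part of degree $k$ in $X_\lambda$ has weight $k$ under rescaling of $t$. For the star product, this means that it contains exactly $k$ derivatives $\partial_t$.

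It follows that $C^\infty(M)[[\lambda]]$ is a subalgebra whose product depends only on $\pi_\lambda$. Moreover,
\begin{equation}\label{eq:D}
Df=\tfrac1{\im\lambda}[t,f]
\end{equation}
is a derivation of this subalgebra which is linear in $X_\lambda$. We call $(\star,D)$ the quantization \emph{associated with} $(\pi_\lambda,X_\lambda)$. The Kontsevich quantization is the one associated with $(\pi,X)$. It is Hermitian, since the product on $N$ is Hermitian and $t$ is real.

\begin{proposition}\label{prop:T}
The conclusion of Theorem~\ref{thm:A} holds for the quantization associated with $(\pi_\lambda,X_\lambda)$. For the Kontsevich quantization, $T=\sum_r(\im\lambda)^rT_r$ with real operators $T_r$.
\end{proposition}

\begin{proof}
As $D$ is linear in $X_\lambda$, we may replace $X_\lambda$ by $\beta X_\lambda$ and take $\beta=1$. Solve $\partial_sE_s=t\star E_s$, $E_0=1$, and put $E=E_1$. Then $\eu^{-t}E=1+O(\lambda)$ is independent of $t$, and \eqref{eq:D} gives $E\star f=\sigma f\star E$. For functions $f,g$ on $M$ we obtain
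\begin{equation}\label{eq:comm}
[f,g\star E]=(f\star g-g\star\sigma f)\star E.
\end{equation}
By translation invariance, the formulas
$$Th=\eu^{-t}\,T_\Pi(h\star E),\qquad \alpha+b\,dt=\eu^{-t}S_\Pi(f,g\star E)$$
define an operator $T=\id+O(\lambda)$ on $M$, together with a one-form $\alpha=f\,dg+O(\lambda)$ and a function $b=fg+O(\lambda)$ on $M$.

Let $\partial(h\,dk)=\{h,k\}_{\pi_\lambda}+hX_\lambda k$. Then
$$\partial_\Pi(\eu^t\alpha)=\eu^t\partial\alpha,\qquad \partial_\Pi(\eu^tb\,dt)=-\eu^tX_\lambda b=-\eu^t\partial(db).$$
So \eqref{eq:chain} and \eqref{eq:comm} give
\begin{equation}\label{eq:twisted}
T(f\star g-g\star\sigma f)=\im\lambda\,\partial S(f,g),\qquad S(f,g)=\alpha-db=-g\,df+O(\lambda).
\end{equation}

Condition \eqref{eq:fKMS} says that $\tau\circ\partial=0$. By \eqref{eq:twisted}, this implies that $\tau\circ T$ is a KMS functional. Conversely, suppose that $\tau\circ T$ is a KMS functional, so that $\tau\circ\partial$ vanishes on all $S(f,g)$. A first non-zero coefficient of $\tau\circ\partial$ would vanish on all $g\,df$. These span the compactly supported one-forms, so $\tau\circ\partial=0$. Since $T$ is invertible, we have a bijection. The last assertion follows from (F1).
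\end{proof}

We can now deduce Theorem~\ref{thm:A}.

\begin{proof}
Restricted to translation invariant objects on $M\times\R$, the morphism $\mathcal K$ preserves the weight, that is, the number of factors $\partial_t$. By the Hochschild--Kostant--Rosenberg theorem it is a quasi-isomorphism in each weight. In weight $0$ this shows that $\star$ is equivalent to the product associated with some $\pi_\lambda$. Transporting $D$ by the equivalence, we may assume that the two products are equal.

Extend $\star$ and $D$ to $M\times\R$, with $t$ as a parameter. The cup product $c(F,G)=\partial_tF\star DG$ of two derivations is a Hochschild cocycle of weight $1$. The twist of $\mathcal K$ by $\im\lambda\pi_\lambda$ is still a quasi-isomorphism in weight $1$. Hence $c$ is the image of a Poisson cocycle $\partial_t\wedge X_\lambda$ plus the coboundary of $P\circ\partial_t$, for a series $P$ of differential operators on $M$.

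Evaluating $c(t,f)-c(f,t)$ gives $Df=D'f+[P1,f]$, where $D'$ is the derivation associated with $(\pi_\lambda,X_\lambda)$. In particular $X_\lambda=X+O(\lambda)$. It remains to combine Proposition~\ref{prop:T} with Lemma~\ref{lem:inner} for $H=-\im\lambda P1$, in which case $w=1+O(\lambda)$.
\end{proof}

\section{Proof of the positivity theorem}
\label{sec:pos}

In this section $(\star,D)$ is the Kontsevich quantization. Let
$$\Phi=\sum_{r\text{ even}}(\im\lambda)^rT_r=\id+O(\lambda^2).$$
For a KMS measure $\mu$, the functional $\mu\circ\Phi$ is the real part of $\mu\circ T$, and so is a real KMS functional. We make it positive by adding a second one in first order.

For a closed set $Z\subseteq M$, let $I_Z$ be the ideal of smooth functions vanishing on $Z$. We call $Z$ \textbf{admissible} if $I_Z[[\lambda]]$ is a two-sided ideal for $\star$ and is preserved by $\Phi$.

\begin{lemma}\label{lem:first}
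Let $\mu$ and $\varphi$ be KMS measures such that $Z=\supp\varphi$ is admissible and contains $\supp\mu$. Then $\omega=(\mu+\lambda\varphi)\circ\Phi$ is a positive KMS functional.
\end{lemma}

\begin{proof}
The functional $\omega$ is real, is KMS, and vanishes on $I_Z[[\lambda]]$. In computing $\omega(\cc f\star f)$ we may therefore discard the coefficients of $f$ which lie in $I_Z$. If none is left, the result is $0$. Otherwise we divide by a power of $\lambda$ and assume $f_0\notin I_Z$. Then $\varphi(|f_0|^2)>0$, and modulo $\lambda^2$
$$\omega(\cc f\star f)=\mu(|f_0|^2)+\lambda\Bigl(\mu\bigl(\cc{f_0}f_1+\cc{f_1}f_0+\tfrac\im2\{\cc{f_0},f_0\}\bigr)+\varphi(|f_0|^2)\Bigr).$$
If $\mu(|f_0|^2)>0$ we are done. If not, $f_0$ vanishes on $\supp\mu$, and \eqref{eq:cKMS} gives $\mu(\{\cc{f_0},f_0\})=\beta\mu(f_0X\cc{f_0})=0$. The leading term is then $\lambda\varphi(|f_0|^2)>0$.
\end{proof}

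We turn to Theorem~\ref{thm:B}.

\begin{proof}
Case (ii) follows from Lemma~\ref{lem:first}, since $M$ is admissible. The examples listed there admit a smooth positive KMS density \cite{We,DW}. In the other two cases we take $\varphi=\mu$ and show that $Z=\supp\mu$ is admissible.

(i) Suppose that $f\in I_Z$ and $df\ne0$ at a point of $Z$. Near that point $\mu$ is non-zero and concentrated on the hypersurface $f=0$, which is excluded. So $I_Z$ is preserved by all vector fields, and hence by all differential operators. Thus $Z$ is admissible.

(iii) By \eqref{eq:cKMS}, the flow of a compactly supported Hamiltonian multiplies $\mu$ by a positive function. Hence $Z$ is a union of leaves. Let $(x,y)$ be a foliated chart in which the plaque $y=0$ lies in $Z$. The functions $y^j$ are local Casimirs, so \eqref{eq:cKMS} gives $\beta Xy^j=0$ on $Z$. Thus $\beta X$ is tangent to the plaque.

Pull back $\pi$, $\beta X$ and $\nabla$ by the map $(x,y)\mapsto(x,\varepsilon y)$. The resulting data extend smoothly to $\varepsilon=0$. Indeed, negative powers of $\varepsilon$ multiply only three kinds of components. The $y$-components of $\pi$ vanish identically, and so do the Christoffel symbols $\Gamma^y_{xx}$, because the leaves are totally geodesic. The $y$-components of $\beta X$ acquire a factor $\varepsilon^{-1}$ and vanish at $y=0$.

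By (F2), the coefficients of the pulled back operators $\star$ and $T$ therefore stay bounded as $\varepsilon\to0$. On the other hand, the coefficient $c(x,y)$ of a term with $k$ derivatives in $y$ becomes $\varepsilon^{-k}c(x,\varepsilon y)$. So $c(x,0)=0$ whenever $k>0$. Hence $\star$ and $\Phi$ are tangent to every plaque in $Z$, and $Z$ is admissible.
\end{proof}

\begin{remark}
For an arbitrary Hermitian quantization, a real functional whose classical limit is a positive measure of full support is positive. By Theorem~\ref{thm:A}, a KMS measure of full support thus has a positive KMS deformation if and only if it extends to a solution of \eqref{eq:fKMS}.
\end{remark}

\section{Constructing the counterexample}
\label{sec:ex}

Let $\g=\mathfrak{sl}_3(\R)$, with the norm $|x|^2=\sum x_{ij}^2$ and the linear Poisson structure
$$\{x_{ij},x_{kl}\}=\delta_{jk}x_{il}-\delta_{li}x_{kj}.$$
The symplectic leaves are the conjugacy classes, which are the same for $SL_3(\R)$ and $GL_3(\R)$. The invariant polynomials are generated by $c_2=\tr x^2$ and $c_3=\tr x^3$. Each level set of $(c_2,c_3)$ contains finitely many classes.

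Let $\mathcal N=\{x:x^2=0\}$. It consists of $0$ and the four-dimensional class $\mathcal O$ of traceless matrices of rank one. Every element of $\mathcal O$ is orthogonally conjugate to a multiple of the matrix unit $E_{13}$. The Liouville measure $\nu$ of $\mathcal O$ is homogeneous of degree $2$. So it is an invariant Radon measure on $\g$ of polynomial growth, and in particular a Poisson trace. If $x\in\g$ and $x^2$ is scalar, then $x\in\mathcal N$, since three eigenvalues $\pm a$ with $a\neq0$ cannot have sum zero.

For $j=1,2$ put
$$\psi_j(x)=(x^j)_{13}-1+\im\,(x^j)_{12},\qquad K_j=\{x\in\g:\psi_j(x)=0\}.$$

\begin{lemma}\label{lem:K}
The restriction of $\psi_j$ to a conjugacy class $L$ is a submersion at each of its zeros. It has a zero if and only if $x^j$ is not scalar for $x\in L$.
\end{lemma}

\begin{proof}
Write $y=x^j$. Conjugation by $\mathrm{diag}(\eu^s,1,\eu^{-s})$ rescales $y_{13}$ by $\eu^{2s}$. Conjugation by $1+sE_{32}$ fixes $y_{13}$ and replaces $y_{12}$ by $y_{12}-sy_{13}$. This proves the first claim.

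If $y$ is scalar, then $\psi_j=-1$ on $L$. Otherwise, choose a basis whose first vector is the image under $y$ of the third. Then $y_{13}=1$, and the second conjugation achieves $y_{12}=0$.
\end{proof}

Let $I=(-1,1)$, with coordinate $u$ and zero Poisson structure. Our example is
\begin{gather}
M=\bigl(\g\setminus(K_1\cup K_2)\bigr)\times I,\qquad X=c_2\,\partial_u+\{\,\cdot\,,A\},\label{eq:example}\\
A=|x|^2+\arg\psi_2+u\arg\psi_1.\notag
\end{gather}
The branches of $A$ differ by functions of the Casimir $u$, so $X$ is well defined. It is a Poisson vector field because $c_2$ is a Casimir. For $\beta>0$, consider the finite measure on $M$ given by
$$\mu_\beta=\eu^{-\beta|x|^2}\bigl(\nu\otimes\delta_0+\delta_0\otimes du\bigr).$$
Its support is $Y=M\cap\bigl((\mathcal N\times\{0\})\cup(\{0\}\times I)\bigr)$. Normalization plays no role below.

\begin{proposition}\label{prop:classical}
The measure $\mu_\beta$ is a KMS measure. The open Poisson submanifold $M\setminus Y$ carries no non-zero KMS measure.
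\end{proposition}

\begin{proof}
On $\mathcal N$ we have $c_2=0$ and $\psi_2=-1$. Hence $X=\{\,\cdot\,,|x|^2\}$ at all points of $Y$. Since $\eu^{\beta|x|^2}\mu_\beta$ is a Poisson trace, \eqref{eq:cKMS} follows.

Suppose that $\rho\ne0$ is a KMS measure on $M\setminus Y$. Taking $f=u$ in \eqref{eq:cKMS} gives $c_2\rho=0$. Condition \eqref{eq:cKMS} is preserved when $\rho$ is multiplied by a function of the Casimirs $(c_2,c_3,u)$, and it can be tested on countably many pairs $f,g$. After disintegrating $\rho$, we may therefore assume that it lives on one level set of $(c_2,c_3,u)$, with $c_2=0$. On this level set $X=\{\,\cdot\,,A\}$.

Among the finitely many classes with positive measure, choose one of maximal dimension, say $L$. It does not meet the closure of any of the others. So $\rho$ restricts to a non-zero KMS measure on the symplectic manifold $L'=L\setminus(K_1\cup K_2)$, which is connected by Lemma~\ref{lem:K}. Locally on $L'$, the measure $\eu^{\beta A}\rho$ is invariant under all Hamiltonian vector fields, so it is a constant multiple of the Liouville measure. Thus $\rho$ has a smooth, nowhere vanishing density $h$, and $\beta\,dA=-d\log h$ is exact on $L'$, as in \cite{BRW}.

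We show that $dA$ is not exact. If $L\not\subseteq\mathcal N$, then $L$ meets $K_2$. Take a small circle in $L'$ around $K_2\cap L$, centered outside $K_1$ if possible. If this is not possible, then $K_1\cap L$ and $K_2\cap L$ agree near the center. In either case the period of $dA$ is $2\pi(\pm1+ku)$ with $k\in\{0,\pm1\}$, which is non-zero because $|u|<1$.

If $L\subseteq\mathcal N$, then $L=\mathcal O$ and $u\ne0$, since we are outside $Y$. A small circle around $K_1\cap\mathcal O$ then has period $\pm2\pi u\neq0$. Both cases contradict exactness.
\end{proof}

\section{Proof of the non-existence theorem}
\label{sec:proofC}

Suppose that $(\star,D)$ is a Hermitian quantization of \eqref{eq:example}, and that $\omega$ is a positive KMS functional with $\omega_0=\mu_\beta$. The first non-zero coefficient of the restriction of $\omega$ to $M\setminus Y$ would be a KMS measure. By Proposition~\ref{prop:classical}, we conclude that $\supp\omega=Y$.

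The ball $B=\{|x|<\frac12\}$ misses $K_1$ and $K_2$. From now on we work on $U=B\times I$, and we put $Z=(\mathcal N\cap B)\times I$. Then $Y\cap U\subseteq Z$. For open $W\subseteq U$, let
$$\mathcal J(W)=\bigl\{a\in C^\infty(W)[[\lambda]]:\ \omega(a\star f)=0\text{ for all }f\in C^\infty_c(W)\bigr\}.$$
Since $\omega(f\star a)=\omega(a\star\sigma f)$, the order of the factors in this definition is irrelevant. So $\mathcal J(W)$ is a two-sided ideal. It is $\lambda$-adically closed, and it contains $a$ whenever it contains $\lambda a$. It is stable under $D$, because $\omega\circ D=0$.

Positivity supplies two kinds of elements of this ideal.

\begin{lemma}\label{lem:null}
\begin{enumerate}
\item[(i)] Every function which vanishes to infinite order on $Z$ lies in $\mathcal J(W)$.
\item[(ii)] Let $a,J\in C^\infty(W)[[\lambda]]$ be real and $m\in\R\setminus\{0\}$. Suppose that $DJ\equiv0$ and $[J,a]\equiv\im\lambda ma$ modulo $\mathcal J(W)$, and that the Hamiltonian vector field of $J_0$ vanishes on $Y\cap W$. Then $a\in\mathcal J(W)$.
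\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to show that $\omega$ vanishes on the space $\mathcal I$ of compactly supported functions which are flat on $Z$. Suppose that $\omega_r$ is the first coefficient which does not. For real $g\in\mathcal I$, the map $k\mapsto\omega_r(kg^2)$ is non-negative on all $|k|^2$. It is thus a measure, supported in $Z$, and so it vanishes for $k\in\mathcal I$. By polarization, $\omega_r$ vanishes on $\mathcal I^3$. But $\mathcal I^3=\mathcal I$, since every flat function is a product of two flat functions \cite[Lemma~V.2.4]{To}. This is a contradiction.

(ii) The KMS condition and $DJ\equiv0$ give $\omega([J,a\star f\star a])=0$, that is,
$$2\im\lambda m\,\omega(a\star f\star a)+\omega(a\star[J,f]\star a)=0.$$
The functional $f\mapsto\omega(a\star f\star a)$ is positive. If it were non-zero, its first non-zero coefficient would be a measure $\rho$ on $Y\cap W$ with $2m\rho(f)=-\rho(\{J_0,f\})=0$, which is absurd. Hence $\omega(a\star\cc f\star f\star a)=0$ for all $f$. Apply the Cauchy--Schwarz inequality to $f\star a$ and a cutoff function equal to $1$ near $\supp f$. This gives $\omega(f\star a)=0$.
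\end{proof}

Let $\mathcal A$ be the quotient of $C^\infty(U)$ by the functions which are flat on $Z$. The product $\star$ and the derivation $D$ descend to $\mathcal A[[\lambda]]$. By Lemma~\ref{lem:null}(i), identities in $\mathcal A[[\lambda]]$ hold modulo every $\mathcal J(W)$. The Lie algebra $\g$ acts on $\mathcal A$ by the vector fields $\{x_{ij},\cdot\,\}$. The next lemma is what allows us to treat all star products at once.

\begin{lemma}\label{lem:cohomology}
We have $H^1(\g,\mathcal A)=H^2(\g,\mathcal A)=0$, and Taylor expansion at $x=0$ is an isomorphism $\mathcal A^\g\cong C^\infty(I)[[c_2,c_3]]$.
\end{lemma}

\begin{proof}
Taylor expansion maps $\mathcal A$ onto $C^\infty(I)[[x]]$. For the latter module the assertions follow from Whitehead's lemmas and the description of the invariant polynomials. So it suffices to show that the kernel $\mathcal F$ has no cohomology.

By Whitney's extension theorem, $\mathcal F$ is the space of smooth fields of infinite jets along $Z'=(\mathcal O\cap B)\times I$ all of whose components are $O(|x|^N)$ as $x\to0$, for every $N$ and locally uniformly in $u$.

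Define $k(x)=-(xx^T-x^Tx)/(2|x|^2)$ for $x\ne0$, and let $V(x)=k(x)x-xk(x)$. The vector field $V$ is homogeneous of degree $1$. It equals $-x$ at multiples of $E_{13}$, and hence on all of $\mathcal O$, by orthogonal equivariance. It is a combination of the vector fields $\{x_{ij},\cdot\,\}$ with coefficients homogeneous of degree $0$.

Let $\iota$ be the contraction of Chevalley--Eilenberg cochains with the $\g$-valued function given by these coefficients. It preserves $\Lambda^\bullet\g^*\otimes\mathcal F$, and
$$\mathcal L=d\iota+\iota d=V+R,$$
where $R$ is a matrix of functions homogeneous of degree $0$.

The operator $\eu^{s\mathcal L}$ is the pull-back by the flow of $V$, followed by multiplication with a matrix function. By homogeneity and Gronwall's inequality, the derivatives of order $l$ of this flow and of this matrix are bounded by $C_l\eu^{C_ls}|x|^{-l}$ for $s\ge0$ and $0<|x|<1$. On $Z'$ the flow is $x\mapsto\eu^{-s}x$.

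So if $\gamma\in\Lambda^\bullet\g^*\otimes\mathcal F$, the jet components of order $l$ of $\eu^{s\mathcal L}\gamma$ are $O(\eu^{(C'_l-N)s}|x|^{N-l})$ for every $N$, with $C'_l$ independent of $N$. Therefore $-\int_0^\infty\eu^{s\mathcal L}\,ds$ converges and is inverse to $\mathcal L$ on $\Lambda^\bullet\g^*\otimes\mathcal F$. A complex with an invertible, null-homotopic chain map is acyclic.
\end{proof}

From here on we omit the symbol $\star$ and write $\kappa=\im\lambda$.

\begin{lemma}\label{lem:normal}
There are real elements $e_{ij}=x_{ij}+O(\lambda)$, $\hat u=u+O(\lambda)$ and $H$ of $\mathcal A[[\lambda]]$ such that $\hat u$ is central and
$$[e_{ij},e_{kl}]=\kappa(\delta_{jk}e_{il}-\delta_{li}e_{kj}),\qquad \sum_ie_{ii}=0,\qquad De_{ij}=\kappa^{-1}[e_{ij},H].$$
Every element of $\mathcal A^\g$ is the classical limit of an element of the centralizer $\mathcal Z$ of the $e_{ij}$.
\end{lemma}

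\begin{proof}
Consider a real linear lift $e:\g\to\mathcal A[[\lambda]]$ of the linear functions. The leading coefficient of $\kappa^{-1}[e(a),e(b)]-e([a,b])$ is a real $2$-cocycle. Since $H^2(\g,\mathcal A)=0$, we can remove it order by order.

Now $\g$ acts on $\mathcal A[[\lambda]]$ by $\kappa^{-1}[e(a),\cdot\,]$. This module has no first cohomology, again order by order. Consequently invariants of $\mathcal A$ lift to $\mathcal Z$, and the real cocycle $a\mapsto De(a)$ is the coboundary of a real element $H$.

Let $\hat u\in\mathcal Z$ be a real lift of $u$. The derivation $[\hat u,\cdot\,]$ annihilates the $e_{ij}$ and $\hat u$. Its first non-zero coefficient would be a differential derivation of $\mathcal A$ annihilating all coordinates, and such a derivation is zero. So $\hat u$ is central.
\end{proof}

By Lemma~\ref{lem:inner} on $U$, we may subtract $\kappa^{-1}[\,\cdot\,,H]$ from $D$ and assume that $De_{ij}=0$. This keeps $\omega$ positive, preserves its support, and multiplies $\omega_0$ by a positive function. Put
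$$y_{ij}=\tfrac12\sum_k(e_{ik}e_{kj}+e_{kj}e_{ik}),\qquad \hat c_2=\sum_iy_{ii},\qquad \hat c_3=\sum_{i,j}y_{ij}e_{ji},\qquad F=D\hat u.$$
The elements $\hat c_2$, $\hat c_3$ and $F$ lie in $\mathcal Z$, and their classical limits are $c_2$, $c_3$ and $c_2$. A priori, $F$ could contain counterterms $\lambda^rc(u)$. The part of $\mu_\beta$ at the origin excludes them.

\begin{proposition}\label{prop:origin}
We have $F\in\mathcal J(U)$, and $F=\hat c_2P+\hat c_3Q$ for some $P=1+O(\lambda)$ and $Q=O(\lambda)$ in $\mathcal Z$.
\end{proposition}

\begin{proof}
As $\hat u$ is central, the KMS condition gives $(\sigma-\id)\hat u\in\mathcal J(U)$. Applying the power series $\kappa\beta D/(\eu^{\kappa\beta D}-1)$ shows that $F\in\mathcal J(U)$.

On $W_0=B\times(I\setminus\{0\})$, the support of $\omega$ lies in $x=0$, where $\pi$ vanishes. Lemma~\ref{lem:null}(ii) with $J=e_{11}-e_{33}$ gives $e_{13}\in\mathcal J(W_0)$. Since $\g$ is simple, all $e_{ij}$ lie in $\mathcal J(W_0)$, and hence so do $\hat c_2$ and $\hat c_3$.

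Suppose that $F=\hat c_2P+\hat c_3Q+\lambda^rG$ with $P,Q,G\in\mathcal Z$. This holds for $r=1$, with $P=1$ and $Q=0$. By Lemma~\ref{lem:cohomology},
$$G_0=c(u)+c_2a_2+c_3a_3,\qquad a_2,a_3\in\mathcal A^\g.$$
We have $G\in\mathcal J(W_0)$, so $G_0$ vanishes on $\supp\omega_0\cap W_0$. Thus $c(u)=0$ for $u\ne0$, and $c=0$ by continuity. Adding $\lambda^r$ times lifts of $a_2,a_3$ to $P,Q$ increases $r$ by one. This process converges $\lambda$-adically.
\end{proof}

We now pass to $W=\{x_{13}\ne0\}\cap U$, on which $\omega$ is supported in $\mathcal O\times\{0\}$. We write $\equiv$ for congruence modulo $\mathcal J(W)$. The relations below are those of the familiar quantizations of the minimal orbit, cf.\ \cite{Jo}. The point is that positivity forces them, with a \emph{real} parameter $J$.

\begin{proposition}\label{prop:gap}
There is a real $J\in C^\infty(W)[[\lambda]]$ such that
$$\hat c_2\equiv6J^2+\tfrac32\lambda^2,\qquad \hat c_3\equiv-\hat c_2J.$$
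\end{proposition}

\begin{proof}
All equalities below are understood modulo flat functions. Put $p=e_{12}$, $q=e_{23}$ and $z=e_{13}$. Then $[p,q]=\kappa z$, and $z$ is invertible on $W$ and commutes with $p$ and $q$. Let
$$n=pqz^{-1},\qquad J=e_{22}-n+\tfrac\kappa2.$$
Since $\cc n=n-\kappa$, the element $J$ is real. It commutes with $p$, $q$, $z$ and the $e_{ii}$, and $DJ=0$. Its classical limit $x_{22}-x_{12}x_{23}/x_{13}$ vanishes on the leaf $\mathcal O$, and hence so does its Hamiltonian vector field.

The commutation relations give $[J,e_{21}]=\kappa a_+$ and $[J,e_{32}]=-\kappa a_-$, where
\begin{align*}
a_+&=e_{21}-(e_{11}-e_{22})qz^{-1}-pq^2z^{-2},\\
a_-&=e_{32}+p(e_{22}-e_{33})z^{-1}-pqpz^{-2}.
\end{align*}
The elements $a_\pm$ are real, being $\pm\kappa^{-1}$ times commutators of real elements. In each of them, all terms but the first commute with $J$, so $[J,a_\pm]=\pm\kappa a_\pm$. By Lemma~\ref{lem:null}(ii),
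\begin{equation}\label{eq:apm}
a_+\equiv a_-\equiv0.
\end{equation}
Thus $J$ commutes modulo $\mathcal J(W)$ with $e_{12},e_{23},e_{21},e_{32}$, and hence with all $e_{ij}$.

Using $e_{11}+e_{33}=-e_{22}$, we find $y_{13}=-e_{22}z+pq-\frac\kappa2z=-Je_{13}$. The $y_{ij}$ transform under $\g$ like the $e_{ij}$. So the matrices $a\in\g$ with $\sum a_{ij}(y_{ij}+Je_{ij})\equiv0$ form a non-zero ideal of $\g$. Therefore
\begin{equation}\label{eq:quadratic}
y_{ij}+Je_{ij}\equiv\tfrac13\delta_{ij}\hat c_2.
\end{equation}
Multiplying by $e_{ji}$ on the right and summing gives $\hat c_3\equiv-J\hat c_2=-\hat c_2J$.

It remains to evaluate \eqref{eq:quadratic} for $i=j=2$. Reordering the definition of $y_{22}$, we have
$$y_{22}=pe_{21}+e_{32}q+e_{22}^2+\tfrac32\kappa e_{22}.$$
By \eqref{eq:apm},
\begin{align*}
pe_{21}&\equiv n(e_{11}-e_{22}-2\kappa)+n(n+\kappa),\\
e_{32}q&\equiv-n(e_{22}-e_{33}+\kappa)+n^2.
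\end{align*}
The sum of the right-hand sides is $2n^2-2\kappa n-3ne_{22}$. Put $m=n-\frac\kappa2$, so that $e_{22}=J+m$, and $J$ commutes with $m$. Then
$$y_{22}+Je_{22}\equiv2m^2-\tfrac12\kappa^2-3m(J+m)+(J+m)^2+J(J+m)=2J^2+\tfrac12\lambda^2.$$
Together with \eqref{eq:quadratic}, this proves the formula for $\hat c_2$.
\end{proof}

Theorem~\ref{thm:C} now follows.

\begin{proof}
By Propositions~\ref{prop:origin} and~\ref{prop:gap},
$$0\equiv F\equiv\hat c_2\,(P-JQ).$$
The factor $P-JQ=1+O(\lambda)$ is invertible, so $\hat c_2\equiv0$. For every $f\in C_c^\infty(W)$ we obtain
$$0=\omega(\cc f\,\hat c_2f)=6\,\omega\bigl(\cc{Jf}\,Jf\bigr)+\tfrac32\lambda^2\,\omega(\cc ff).$$
Both summands are non-negative, so $\omega(\cc ff)=0$. Hence $\omega_0$ vanishes on $W$. This is a contradiction, since $\mu_\beta(W)>0$.
\end{proof}

\begin{remark}
Each of the two requirements on a deformation of $\mu_\beta$ can be met separately. For the Kontsevich quantization, Proposition~\ref{prop:T} gives a deformation which is KMS, while \cite{BW} and a partition of unity give one which is positive. The hypothesis $\beta\neq0$ is essential for this example: $M$ is unimodular, so all its positive Poisson traces deform by Theorem~\ref{thm:B}(ii). We do not decide here whether a positive Poisson trace on a manifold which is neither unimodular nor regular can resist every Hermitian star product.
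\end{remark}

\end{document}
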